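\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{#1}\begin{restatedinner}}
  {\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\let\epsilon=\varepsilon
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tree}{\mathbb{T}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Absorption Time of Win-Stay Lose-Shift\\ on Grids and Sparse Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

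\begin{document}
\maketitle

\begin{abstract}
The win-stay lose-shift process models agents who repeatedly play the
prisoner's dilemma with their neighbours in a graph. We study its
absorption time, the number of games played before every agent
cooperates. This is known to be $O(n\log n)$ on the $n$-vertex cycle,
and to be exponential on complete graphs, on very strong expanders and
on certain trees of large degree. We show that neither large degree nor
strong expansion is needed. In every dimension $d\geq3$, the expected
absorption time on $n$-vertex grids and tori is $e^{\Theta(n)}$, even if
there is initially only one defector. It is also $e^{\Theta(n)}$ on
random $\Delta$-regular graphs for every $\Delta\geq3$, which is the
best possible range of degrees, and it is at least doubly exponential in
the girth on every regular graph of degree at least three. The
two-dimensional grid remains open. The process is not monotone. Our
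proofs couple it with a process of weights, carried by the defectors,
whose expectation solves the heat equation however the defectors are
arranged.
\end{abstract}

\section{Introduction}\label{sec:intro}

Win-stay lose-shift, also called Pavlov, is a strategy for the iterated
prisoner's dilemma~\cite{NS}. A player repeats her previous action if it
earned one of the two higher payoffs, and changes it otherwise. The
strategy has been studied both as an explanation of cooperation in
biology and as a simple learning rule for systems of artificial
agents~\cite{ST}. Kittock~\cite{Kittock} placed the players on a graph
and asked how the graph affects the time that they take to learn to
cooperate.

In his model, each vertex is either a \emph{cooperator} or a
\emph{defector}. At each step, an edge is chosen uniformly at random and
its endpoints play one game. If exactly one of them was a defector, both
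become defectors. Otherwise, both become cooperators. On a finite graph
without isolated vertices, the process eventually reaches the state with
no defectors, and stays there. The number of steps that this takes is
the \emph{absorption time}, which we denote by~$T$.

Dyer, Goldberg, Greenhill, Istrate and Jerrum~\cite{DGGIJ} proved two
conjectures of Kittock: absorption takes $O(n\log n)$ steps on the
$n$-vertex cycle and exponentially many steps on the complete graph.
Mossel and Roch~\cite{MR} proved exponential lower bounds for
caterpillars of sufficiently large degree, and for graphs in which more
than half of the edge-ends in any set of suitable size lead out of the
set. All three lower bounds rest on finding a count of defectors that
tends to increase. They leave open the behaviour of the process on the
most familiar sparse networks, such as grids and random cubic graphs. On
those graphs, the size of any large connected set of defectors tends to
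\emph{decrease}.

\subsection{Our contributions}

We determine the expected absorption time, up to the constant in the
exponent, for grids of every dimension at least three and for random
regular graphs of every degree at least three.

\subsubsection{Grids and tori}

A \emph{$d$-dimensional grid} is a Cartesian product of $d$ graphs, each
of which is a path or a cycle. Its \emph{side lengths} are the numbers
of vertices in these factors. Tori are thus included. In
Section~\ref{sec:grids}, we prove the following theorem.

\newcommand{\THMgrid}{%
For every $d\geq3$ there are positive constants $n_0$, $c$ and $C$ such
that the following hold on every $n$-vertex $d$-dimensional grid whose
side lengths are all at least~$n_0$.
\begin{enumerate}
\item[(i)] If every vertex is initially a defector, then
  $\Pr(T\leq e^{cn})\leq e^{-cn}$.
\item[(ii)] If at least one vertex is initially a defector, then
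  $\Pr(T>e^{cn})\geq c$ and $ce^{cn}\leq\Ex[T]\leq e^{Cn}$.
\end{enumerate}}
\begin{theorem}\label{thm:grid}\THMgrid\end{theorem}

The side lengths need not be comparable. For example, the theorem
applies to an $n_0\times n_0\times N$ grid as $N\to\infty$.

Together with the result of~\cite{DGGIJ} for cycles,
Theorem~\ref{thm:grid} decides between fast and slow absorption on tori
of every dimension except two. We do not settle the two-dimensional
case. Our proof needs the Green function of the lattice to be finite,
and indeed fairly small.

\subsubsection{Regular graphs of small degree}

Write $\partial S$ for the set of edges with exactly one endpoint
in~$S$. On a $\Delta$-regular graph, the expansion criterion of Mossel
and Roch requires $|\partial S|\geq(\tfrac12+\epsilon)\Delta|S|$ for all
sets $S$ whose size lies in some range. It gives a bound that is
exponential in the length of that range. A connected set has
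$|\partial S|\leq(\Delta-2)|S|+2$, so the range is bounded when $\Delta$
is $3$ or~$4$. In Section~\ref{sec:regular}, we show that any positive
amount of expansion suffices, in every degree from three upwards,
provided that short cycles are rare.

\newcommand{\THMregular}{%
For every $\Delta\geq3$ and $h>0$ there are positive constants $g_0$,
$k_0$, $\delta$ and~$c$ with the following property. Let $G$ be a finite
$\Delta$-regular graph and let $k\geq k_0$. Suppose that
$|\partial S|\geq h|S|$ for every set $S$ of at most $k$ vertices, and
that at most $\delta k$ vertices lie on cycles of length at most~$g_0$.
Then $\Pr(T\leq e^{ck})\leq e^{-ck}$ for every initial state with at
least $k$ defectors.}
\begin{theorem}\label{thm:regular}\THMregular\end{theorem}

We draw two consequences. The first concerns typical regular graphs.

\begin{corollary}\label{cor:random}
Fix $\Delta\geq3$ and $\beta\in(0,1]$. With probability tending to~$1$
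as $n\to\infty$, a uniformly random $\Delta$-regular graph on $n$
vertices has $\Ex[T]=e^{\Theta(n)}$ for every initial state with at
least $\beta n$ defectors.
\end{corollary}

The second assumes nothing about expansion.

\begin{corollary}\label{cor:girth}
For every $\Delta\geq3$ there is a $c>0$ such that the following holds
for all sufficiently large~$g$. On every finite $\Delta$-regular graph
of girth~$g$, if every vertex is initially a defector, then
$\Ex[T]\geq\exp(e^{cg})$.
\end{corollary}

Since absorption is fast on cycles, the condition $\Delta\geq3$ in these
corollaries cannot be weakened.

\subsubsection{Domination}

For processes such as the contact process, one proves slow absorption by
passing to a convenient subset of the occupied vertices and appealing to
monotonicity. That is not possible here. On a single edge $xy$, one step
takes the set of defectors $\{x\}$ to $\{x,y\}$, but takes the larger
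set $\{x,y\}$ to~$\emptyset$.

We therefore compare the set of defectors with an object of a different
kind. We run the process in continuous time and let each defector carry
a real weight. A new defector receives a weight proportional to that of
the neighbour who converted it. A vertex that starts to cooperate loses
its weight. Between games, the weights of the defectors change
deterministically, in a way that depends on the current state. We choose
this deterministic motion so that the expected rate of change of the
weights is always given by the heat equation. The arrangement of the
defectors then affects only the random fluctuations, which we can bound
one edge at a time. As long as the total weight is positive, there must
be a defector.

We measure the fluctuations by the electrical energy of the weights. For
an infinite graph~$G$, let $q(G)$ be the supremum, over adjacent
vertices $x$ and~$y$, of the probability that simple random walk
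from~$y$ ever visits~$x$. If $G$ is regular and $q(G)\leq\tfrac38$, the
heat equation removes energy faster than the fluctuations can create it.
The cubic lattice meets this condition, since
$q(\Z^3)=0.3405\ldots$\,. The simplest application of the coupling is
the following, which we prove in Section~\ref{sec:domination}.

\newcommand{\THMinfinite}{%
Let $G$ be an infinite regular graph with $q(G)\leq\tfrac38$, for
example $\Z^d$ with $d\geq3$. From any finite non-empty set of
defectors, the continuous-time process on~$G$ has probability at least
$\tfrac1{35}$ of never being absorbed.}
\begin{theorem}\label{thm:infinite}\THMinfinite\end{theorem}

The cubic tree has $q=\tfrac12$, so degree three needs more care. There
we use a more economical way of passing on weight, for which the
creation and removal of energy can balance exactly. We break the tie by
adding to the energy a small term that depends on the state.

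\subsection{Previous work}

The closest results are those of Dyer et al.~\cite{DGGIJ} and Mossel and
Roch~\cite{MR}, described above. Mossel and Roch analyse caterpillars by
comparing the process with oriented percolation, using large stars as
the sites. The last step of our proof of Theorem~\ref{thm:grid} is a
comparison of the same kind, with cubes as the sites. Its counting
argument is the one that Dirr, Dondl, Grimmett, Holroyd and
Scheutzow~\cite{DDGHS} used for Lipschitz percolation. Variants of the
process have been studied by Istrate, Marathe and Ravi~\cite{IMR}, who
let an adversary schedule the games, and by Dyer and
Mohanaraj~\cite{DM}, who consider less forgiving players on a cycle.

With a general ratio between its two transition rates, the process is
known in statistical physics as the pair annihilation model (without
diffusion). Dickman and Dickman~\cite{DD} study that model by simulation
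in dimensions one to three. Katori and Konno~\cite{KK} prove extinction
when the creation rate is small.

The idea of proving survival by bounding the second moment of a system
of weights is due to Holley and Liggett~\cite{HL} and
Griffeath~\cite{Griffeath}; see \cite[Chapter~IX]{Liggett}.
Xue~\cite{Xue} improved the resulting bound for the contact process by
tuning the amounts of weight transferred. In these applications, the
weights evolve by fixed linear rules and their support is a monotone
process. In our construction, the linear rules depend on the current
state, which is what lets us treat a process that is not monotone.

\section{Preliminaries}\label{sec:prelim}

All graphs $G=(V,E)$ are simple, have bounded degree and have no
isolated vertices. We write $x\sim y$ if $xy\in E$, and $\Tree_\Delta$
for the infinite $\Delta$-regular tree. For real functions on vertices,
$\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ are the usual inner product and
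Euclidean norm. The indicator function of a set~$S$ is $\one_S$, that of
a vertex~$x$ is $\one_x$, and $\one$ is the constant function.

A \emph{state} is a finite set $A\subseteq V$, the set of defectors.
When $A$ is understood, $a(x)$ is the number of neighbours of~$x$
in~$A$. A game on the edge $e=xy$ changes $A$ to
\[
A^e=\begin{cases}
A\cup\{x,y\}&\text{if exactly one of $x$ and $y$ is in $A$,}\\
A\setminus\{x,y\}&\text{otherwise.}
\end{cases}
\]
In the continuous-time process $(A_t)_{t\geq0}$, every edge has an
independent Poisson clock of rate~$1$, and a game is played on the edge
whenever its clock rings. On a finite graph, the states after successive
rings form the discrete-time process. We return to discrete time by
bounding the number of rings, as D\'{\i}az, Goldberg, Richerby and
Serna~\cite{DGRS} do for the Moran process.

\begin{observation}\label{obs:transfer}
If $4\leq|E|<\infty$, then $\Pr(T\leq t)\leq\Pr(A_t=\emptyset)+e^{-t}$.
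Indeed, let $N_t$ be the number of rings up to time~$t$. If
$T\leq t\leq N_t$ then $A_t=\emptyset$, and
\[
\Pr(N_t<t)\leq e^t\,\Ex[e^{-N_t}]
 =\exp\bigl(t-(1-e^{-1})|E|t\bigr)\leq e^{-t}.
\]
\end{observation}

All of our upper bounds come from the next observation.

\begin{observation}\label{obs:upper}
On an $n$-vertex graph of maximum degree~$\Delta$, we have
$\Ex[T]\leq e^{Cn}$ from every state, where $C$ depends only
on~$\Delta$. To see this, partition $E$ into $2\Delta$ matchings and
assign them consecutive time intervals of length~$1$. Suppose that,
during each interval, only edges of its matching ring, and that each
rings the number of times ($0$, $1$ or~$2$) needed to make both of its
endpoints cooperate. Then $A_{2\Delta}=\emptyset$. From any state, this
has probability at least $(2e^{2\Delta})^{-|E|}$. The expected
absorption time in continuous time is therefore at most
$2\Delta(2e^{2\Delta})^{|E|}$, and $\Ex[T]$ is $|E|$ times that
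expectation.
\end{observation}

Let $U\subseteq V$ be a set of vertices that all have degree~$\Delta$
in~$G$. Let $P_U$ be the $U\times U$ matrix with $P_U(x,y)=1/\Delta$ if
$x\sim y$ and $P_U(x,y)=0$ otherwise. The \emph{Laplacian} and the
\emph{Green function} of~$U$ are
\[
L_U=\Delta(I-P_U)\qquad\text{and}\qquad
K_U=\frac1\Delta\sum_{j\geq0}P_U^j .
\]
Both are symmetric, and $0\leq L_U\leq2\Delta I$ as quadratic forms. The
entries of $K_U$ are non-negative and increase with~$U$. When they are
finite, $L_UK_U=I$. We will use the condition
\begin{equation}\label{eq:green}
K_U(x,x)\leq\frac{8}{5\Delta}\ \text{ for all $x\in U$,}\qquad
K_U(x,y)\leq\frac{3}{5\Delta}\ \text{ for all adjacent $x,y\in U$.}
\end{equation}

\begin{lemma}\label{lem:green}
If $G$ is an infinite $\Delta$-regular graph with $q(G)\leq\frac38$,
then \eqref{eq:green} holds for every $U\subseteq V$. This applies to
$\Z^d$ for $d\geq3$ and to $\Tree_\Delta$ for $\Delta\geq4$.
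\end{lemma}
\begin{proof}
It suffices to take $U=V$. A walk from~$x$ returns to~$x$ with
probability at most $q(G)$, so $\Delta K_V(x,x)\leq1/(1-\frac38)=\frac85$.
If $y\sim x$, the strong Markov property gives
$K_V(y,x)\leq q(G)K_V(x,x)$. This proves~\eqref{eq:green}.

By symmetry, $q(\Z^3)$ is the return probability of simple random walk
on~$\Z^3$, which is $0.3405\ldots$ by Watson's evaluation of the Green
function~\cite{Watson}. For $d>3$, start the walk at $(1,0,\dots,0)$ and
observe its first three coordinates whenever they change. This shows
that $q(\Z^d)\leq q(\Z^3)$. Finally, $q(\Tree_\Delta)=1/(\Delta-1)$ by
the gambler's ruin formula.
\end{proof}

\section{Domination}\label{sec:domination}

Fix a set $U\subseteq V$ of vertices of degree~$\Delta$. A
\emph{weighting} of a state~$A$ is a function $\mu\colon U\to\R$ that
vanishes outside~$A$. In formulas, we interpret both $\mu(x)$ and
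$\one_x$ as zero when $x\notin U$.

A \emph{rule} consists of a number $w>0$ and, for every state~$A$,
weighting~$\mu$ and edge~$e$, a function $J_e=J_e(A,\mu)$ on~$U$. This
function depends linearly on~$\mu$ and is zero if $e$ does not meet~$A$.
We require that
\begin{enumerate}
\item[(R1)] $\mu+J_e$ is a weighting of $A^e$, and
\item[(R2)] $\sum_eJ_e(y)=w\sum_{x\sim y}\mu(x)$ for every
  $y\in U\setminus A$.
\end{enumerate}
Given a rule, let
\begin{equation}\label{eq:b}
b=b(A,\mu)=-wL_U\mu-\sum_eJ_e .
\end{equation}
Condition (R2) says exactly that $b$ vanishes outside~$A$.

Starting from a weighting $\mu_0$ of~$A_0$, define the \emph{weight
process} $(\mu_t)_{t\geq0}$ as follows. When the clock of~$e$ rings, the
pair $(A,\mu)$ jumps to $(A^e,\mu+J_e)$. Between rings, $\mu$ follows
the linear differential equation $\frac{d}{dt}\mu=b(A,\mu)$. The pair
$(A_t,\mu_t)$ is a Markov process with generator
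\begin{equation}\label{eq:gen}
\Gen\Psi(A,\mu)=\ip{\nabla_\mu\Psi(A,\mu)}{b}
 +\sum_e\bigl(\Psi(A^e,\mu+J_e)-\Psi(A,\mu)\bigr).
\end{equation}

We only apply $\Gen$ to functions that are polynomial in~$\mu$. They may
also depend smoothly on time, in which case we call
$(\partial_t+\Gen)\Psi$ the \emph{drift} of~$\Psi$. Up to a fixed time
and a fixed number of changes of state, all quantities involved are
bounded. There are finitely many changes in finite time, because a
change adds at most one defector and changes occur at rate $O(|A_t|)$.
So, by Dynkin's formula and Fatou's lemma, a non-negative function with
non-positive drift gives a supermartingale.

\begin{lemma}[Coupling lemma]\label{lem:couple}
For every rule, $\mu_t$ vanishes outside $A_t$ for all $t\geq0$. For
every function $\phi$ on~$U$ and every symmetric $U\times U$ matrix~$H$,
\begin{align}
\Gen\ip{\phi}{\mu}&=-w\ip{\phi}{L_U\mu},\label{eq:linear}\\
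\Gen\ip{\mu}{H\mu}&=-2w\ip{H\mu}{L_U\mu}+\sum_e\ip{J_e}{HJ_e}.
\label{eq:quadratic}
\end{align}
\end{lemma}
\begin{proof}
The first claim is preserved at rings by (R1), and between rings because
$b$ vanishes outside~$A$. By~\eqref{eq:gen}, the left-hand sides of
\eqref{eq:linear} and~\eqref{eq:quadratic} are
\[
\Bigl\langle\phi,\,b+\sum_eJ_e\Bigr\rangle\qquad\text{and}\qquad
2\Bigl\langle H\mu,\,b+\sum_eJ_e\Bigr\rangle+\sum_e\ip{J_e}{HJ_e}.
\]
Now apply~\eqref{eq:b}.
\end{proof}

The \emph{basic rule} has $w=\frac65$ and, for $e=xy$,
\[
J_e=\begin{cases}
w\mu(x)\one_y&\text{if $x\in A$ and $y\notin A$,}\\
-\mu(x)\one_x-\mu(y)\one_y&\text{if $x,y\in A$.}
\end{cases}
\]
Conditions (R1) and (R2) are immediate. Note that $J_e=0$ unless $e$
meets~$U$. We write $M(\mu)=\ip{\one}{\mu}$ for the \emph{total weight}
and $\En(\mu)=\ip{\mu}{K_U\mu}$ for the \emph{energy}.

\begin{lemma}\label{lem:basic}
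The basic rule has the following properties.
\begin{enumerate}
\item[(i)] If $\mu_0\geq0$ then $\mu_t\geq0$ for all $t\geq0$.
\item[(ii)] If $\norm{\phi}_\infty\leq1$ then
  $\sum_e\ip{\phi}{J_e}^2\leq2\Delta\norm{\mu}^2$.
\item[(iii)] If $\mu\geq0$ then $\Gen M^2\leq2\Delta\norm{\mu}^2$.
\item[(iv)] If \eqref{eq:green} holds then
  $\Gen\En\leq-\kappa_0\norm{\mu}^2$, where $\kappa_0=\frac{12}{125}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Jumps preserve non-negativity. For $x\in A\cap U$,
\[
b(x)=w\sum_{y\sim x}\mu(y)+\bigl(a(x)-w\Delta\bigr)\mu(x).
\]
The off-diagonal coefficients are non-negative, so the differential
equation also preserves non-negativity. This proves~(i).

For~(ii), we have $\ip{\phi}{J_{xy}}^2\leq2(\mu(x)^2+\mu(y)^2)$ in both
cases of the rule, and
\begin{equation}\label{eq:edgesum}
\sum_{xy\in E}\bigl(\mu(x)^2+\mu(y)^2\bigr)=\Delta\norm{\mu}^2 .
\end{equation}

For~(iii), apply \eqref{eq:quadratic} to the all-ones matrix. The first
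term is $-2wM\ip{L_U\one}{\mu}$, which is non-positive since
$L_U\one\geq0$. The second is bounded by~(ii).

For~(iv), consider an edge $e=xy$. If $x\in A$ and $y\notin A$, then
$\ip{J_e}{K_UJ_e}\leq\frac{36}{25}\cdot\frac{8}{5\Delta}\mu(x)^2$. If
$x,y\in A$, then
\[
\ip{J_e}{K_UJ_e}
\leq\frac{8}{5\Delta}\bigl(\mu(x)^2+\mu(y)^2\bigr)
    +\frac{6}{5\Delta}|\mu(x)\mu(y)|
\leq\frac{11}{5\Delta}\bigl(\mu(x)^2+\mu(y)^2\bigr).
\]
So, in every case,
\begin{equation}\label{eq:basiccost}
\ip{J_e}{K_UJ_e}\leq\frac{288}{125\Delta}\bigl(\mu(x)^2+\mu(y)^2\bigr).
\end{equation}
Since $\mu$ has finite support, $\ip{K_U\mu}{L_U\mu}=\norm{\mu}^2$. By
\eqref{eq:quadratic} and~\eqref{eq:edgesum},
$\Gen\En\leq(-\frac{12}5+\frac{288}{125})\norm{\mu}^2
=-\kappa_0\norm{\mu}^2$.
\end{proof}

These bounds hold in every state. In particular, they hold whatever the
defectors outside~$U$ do, and however many defectors have weight zero.

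\begin{restated}{Theorem~\ref{thm:infinite}}\THMinfinite\end{restated}
\begin{proof}
Use the basic rule with $U=V$ and $\mu_0=\one_x$ for some $x\in A_0$.
Since $L_V\one=0$, Equation~\eqref{eq:linear} gives $\Gen M=0$. By
Lemmas \ref{lem:green} and~\ref{lem:basic}, the function
$M^2+(2\Delta/\kappa_0)\En$ has non-positive drift. Let $s$ be the
minimum of~$t$ and the time of the $j$th change of state. Then
$\Ex[M(\mu_s)]=1$ and
\[
\Ex[M(\mu_s)^2]\leq1+\frac{2\Delta}{\kappa_0}\cdot\frac{8}{5\Delta}
=\frac{103}{3}<35 .
\]
By the Cauchy--Schwarz inequality,
$\Pr(A_s\neq\emptyset)\geq\Pr(M(\mu_s)>0)\geq\frac1{35}$. Let
$j\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Grids and tori}\label{sec:grids}

Fix $d\geq3$ and let $\Delta=2d$. Throughout this section, we use the
basic rule, and all constants depend only on~$d$.

We divide the grid into cubes of a large constant side~$\ell$. Suppose
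that one cube contains $m$ defectors, and share a total weight of~$1$
equally among them. If $m$ is large, this weighting has small energy, so
the later fluctuations are small. After time~$\ell^2$, each neighbouring
cube is therefore likely to hold a constant amount of weight. If $\ell$
is large, the energy has by then become so small that this weight must
be spread over at least $m$ vertices. The argument can thus be repeated.

\subsection{The cubes}

Let the side lengths be $n_1,\dots,n_d$, and identify $V$ with
$\prod_i\{0,\dots,n_i-1\}\subseteq\Z^d$ in the natural way. Suppose that
$n_i\geq14\ell$ for all~$i$. Define
\[
Q_z=\ell z+\{0,\dots,\ell-1\}^d,\qquad
U_z=\bigcup_{\norm{z'-z}_\infty\leq2}Q_{z'},\qquad
\Lambda=\prod_{i=1}^d\{3,\dots,\lfloor n_i/\ell\rfloor-4\}.
\]
Then $|\Lambda|\geq n/(2\ell)^d\geq7^d$. For $z\in\Lambda$, every vertex
of~$U_z$ has the same neighbours in~$G$ as in~$\Z^d$. Hence
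\eqref{eq:green} holds for~$U_z$, by Lemma~\ref{lem:green}. If
$z,z'\in\Lambda$ and $\norm{z-z'}_\infty\geq6$, then no edge meets both
$U_z$ and~$U_{z'}$. Let $\tau=\ell^2$.

We need two consequences of standard facts about simple random walk,
namely the invariance principle and the fact that the Green function
$K_{\Z^d}(0,y)$ tends to zero as $y\to\infty$ (see, for
example,~\cite{LL}).

\begin{lemma}\label{lem:heat}
There is a $p>0$ such that the following holds for all sufficiently
large~$\ell$. If $z\in\Lambda$, $\norm{z'-z}_1\leq1$ and $x\in Q_z$,
then $(e^{-w\tau L_{U_z}}\one_{Q_{z'}})(x)\geq p$.
\end{lemma}
\begin{proof}
Let $(S_t)$ be the walk on $\Z^d$ that starts at the origin and crosses
each incident edge at rate~$w$. The quantity to be bounded is the
probability that $x+S_t$ stays in~$U_z$ for $t\leq\tau$ and is
in~$Q_{z'}$ at time~$\tau$. Write the centre of $Q_{z'}$ as $x+\ell v$,
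so that $v\in[-2,2]^d$. It suffices that
$\norm{S_{s\tau}/\ell-sv}_\infty<\frac14$ for all $s\in[0,1]$. This in
turn holds if $\norm{S_{s\tau}/\ell-sv'}_\infty<\frac18$ for all
$s\in[0,1]$, where $v'$ is a nearest point to~$v$ in
$\frac18\Z^d\cap[-2,2]^d$. There are finitely many choices of~$v'$. For
each of them, the corresponding event for Brownian motion is open and
has positive probability. The lemma follows by the invariance principle.
\end{proof}

\begin{lemma}\label{lem:nash}
For every $\eta>0$ there is a $D(\eta)>0$, independent of~$\ell$, such
that every $z\in\Lambda$ and every non-negative function $\mu$ on~$U_z$
satisfy
\[
\frac{\norm{\mu}^2}{2\Delta}\leq\En(\mu)
\leq\eta M(\mu)^2+D(\eta)\norm{\mu}^2 .
\]
\end{lemma}
\begin{proof}
The first inequality holds because $L_{U_z}\leq2\Delta I$. For the
second, bound each entry of $K_{U_z}$ by the corresponding entry
of~$K_{\Z^d}$. Pairs with $K_{\Z^d}(x,y)\leq\eta$ contribute at most
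$\eta M(\mu)^2$. For the other pairs, use
$\mu(x)\mu(y)\leq\frac12(\mu(x)^2+\mu(y)^2)$. We may take $D(\eta)$ to
be $1$ plus the sum of the finitely many terms $K_{\Z^d}(0,y)$ that
exceed~$\eta$.
\end{proof}

\subsection{Spreading between cubes}

Given a positive integer~$m$, call a cube \emph{occupied} if it contains
at least $m$ defectors. For $z\in\Lambda$ and an integer $s\geq0$, say
that $(z,s)$ \emph{fails} if $Q_z$ is occupied at time~$s\tau$, but some
cube $Q_{z'}$ with $\norm{z'-z}_1\leq1$ is not occupied at time
$(s+1)\tau$.

\begin{lemma}\label{lem:block}
There are positive integers $\ell$ and $m\leq\ell^d$, depending only
on~$d$, such that, for every initial state and every finite set
$W\subseteq\Lambda\times\{0,1,\dots\}$,
\[
\Pr(\text{every element of $W$ fails})\leq100^{-|W|}.
\]
\end{lemma}
\begin{proof}
By the Markov property at the times~$s\tau$, it suffices to consider
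$W\subseteq\Lambda\times\{0\}$, which we view as a subset of~$\Lambda$.
We may assume that $Q_z$ is initially occupied for every $z\in W$, since
the probability is otherwise zero.

We first choose the constants. Take $p$ from Lemma~\ref{lem:heat} and
let
\[
\xi=\frac{100^{-11^d}}{4d+2},\qquad
C=\frac{2\Delta}{\kappa_0}\Bigl(\frac4{p^2}+1\Bigr),\qquad
\eta_0=\frac{\xi}{2(C+1)},\qquad
m=\Bigl\lceil\frac{D(\eta_0)}{\eta_0}\Bigr\rceil,
\]
\[
B=\frac{8\Delta m}{p^2},\qquad
\eta=\frac{\xi}{B},\qquad
r=\frac{\kappa_0}{D(\eta)} .
\]
None of these depends on~$\ell$. Choose $\ell$ large enough that
Lemma~\ref{lem:heat} applies, $\ell^d\geq m$ and $Be^{-r\tau}\leq1$. For
$0\leq t\leq\tau$, let $\beta(t)=Be^{-r(\tau-t)}$.

Fix $z\in W$. Run the weight process with $U=U_z$, starting with weight
$1/m$ on each of $m$ defectors in~$Q_z$ and weight zero elsewhere. Write
$M_t=M(\mu_t)$ and $\En_t=\En(\mu_t)$. Then $M_0=1$ and
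$\norm{\mu_0}^2=1/m$, so $\En_0\leq2\eta_0$ by Lemma~\ref{lem:nash}.

Fix $z'$ with $\norm{z'-z}_1\leq1$, and let
\[
\phi_t=e^{-w(\tau-t)L_U}\one_{Q_{z'}},\qquad X_t=\ip{\phi_t}{\mu_t}.
\]
We have $0\leq\phi_t\leq1$, and $X_0\geq p$ by Lemma~\ref{lem:heat}.
Since $\partial_t\phi_t=wL_U\phi_t$, Equation~\eqref{eq:linear} shows
that $X_t$ has drift zero. The drift of $(X_t-X_0)^2$ is therefore
$\sum_e\ip{\phi_t}{J_e}^2$. Define
\[
Y_t=\frac4{p^2}(X_t-X_0)^2+\bigl(C+\beta(t)\bigr)\En_t
     +\eta\bigl(B-\beta(t)\bigr)M_t^2 .
\]
Each of the three terms is non-negative, and
$Y_0\leq2(C+1)\eta_0+\eta B=2\xi$. We have $\beta'=r\beta$ and
$\eta B\leq1$. By Lemma~\ref{lem:basic}, the drift of~$Y_t$ is thus at
most
\[
\Bigl(\frac{8\Delta}{p^2}-C\kappa_0+2\Delta\Bigr)\norm{\mu_t}^2
+\beta(t)\Bigl(r\En_t-\kappa_0\norm{\mu_t}^2-r\eta M_t^2\Bigr).
\]
The first bracket is zero by the choice of~$C$. The second is
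non-positive by Lemma~\ref{lem:nash} and the choice of~$r$. So $Y_t$ has
non-positive drift.

Suppose that $Y_\tau<1$. The first term of $Y_\tau$ gives
$X_\tau>p/2$. The second gives $\En_\tau<1/B$, so
$\norm{\mu_\tau}^2<2\Delta/B=p^2/(4m)$. Now $X_\tau$ is the total weight
in~$Q_{z'}$, and only defectors carry weight. By the Cauchy--Schwarz
inequality,
\[
|A_\tau\cap Q_{z'}|\geq X_\tau^2/\norm{\mu_\tau}^2>m,
\]
so $Q_{z'}$ is occupied at time~$\tau$.

Let $Z^z_t$ be the sum of the processes $Y_t$ over the $2d+1$ choices
of~$z'$. It is non-negative and has non-positive drift. Also,
$Z^z_0\leq(4d+2)\xi=100^{-11^d}$, and $Z^z_\tau\geq1$ if $(z,0)$ fails.

Finally, greedily choose $W'\subseteq W$ with $|W'|\geq|W|/11^d$ whose
elements are at $\ell_\infty$-distance at least~$6$ from each other. Run
the weight processes for all $z\in W'$ together, driven by the same
process~$(A_t)$. Each $Z^z_t$ is a function of~$t$ and of its own
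weights only, so it can jump only when an edge meeting~$U_z$ rings. Thus
no ring makes two of these processes jump. It follows that the product
rule holds for the drift: the drift of $\prod_{z\in W'}Z^z_t$ is the
sum, over $z\in W'$, of the drift of~$Z^z_t$ times the product of the
other factors. This is non-positive, so
\[
\Pr(\text{every element of $W$ fails})
\leq\Ex\Bigl[\prod_{z\in W'}Z^z_\tau\Bigr]
\leq\prod_{z\in W'}Z^z_0\leq100^{-|W|}.\qedhere
\]
\end{proof}

\subsection{Bounding the absorption time}

Fix $\ell$ and~$m$ as in Lemma~\ref{lem:block}. A \emph{chain} is a
sequence $z_1,\dots,z_N$ of distinct elements of~$\Lambda$ with
$\norm{z_{i+1}-z_i}_1=1$ for all $i<N$. The next proof follows the
path-counting method of~\cite{DDGHS}.

\begin{lemma}\label{lem:chain}
Let $z_1,\dots,z_N$ be a chain and let $t=e^N$. If all of
$Q_{z_1},\dots,Q_{z_N}$ are initially occupied, then
$\Pr(A_t=\emptyset)\leq4e^{-2N}$. If $Q_{z_1}$ is initially occupied,
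then $\Pr(A_t=\emptyset)\leq\frac1{10}+4e^{-2N}$.
\end{lemma}
\begin{proof}
Let $S=\lceil e^N\rceil$. Consider the following moves within
$\{1,\dots,N+1\}\times\{0,\dots,S-1\}$.
\begin{itemize}
\item A \emph{forward} move from $(i,s)$ to $(i+1,s)$ is allowed if
  $(z_i,s)$ fails.
\item A \emph{backward} move from $(i,s)$ to $(i-1,s-1)$ or $(i-1,s+1)$
  is always allowed.
\end{itemize}
Let $\Gamma$ be the set of points that can be reached from a point with
first coordinate~$1$ by zero or more allowed moves. Let
$g(s)=\max\{i:(i,s)\in\Gamma\}$. The backward moves ensure that
$|g(s+1)-g(s)|\leq1$.

Suppose that $g(s)\leq N$ for all~$s$, and that $Q_{z_{g(0)}}$ is
initially occupied. By maximality, no pair $(z_{g(s)},s)$ fails. By
induction, $Q_{z_{g(s)}}$ is occupied at time~$s\tau$ for every $s<S$,
and $A_{S\tau}\neq\emptyset$. Since $S\tau\geq t$, we have
$A_t\neq\emptyset$.

If $(i,s)\in\Gamma$, then it can be reached without visiting any point
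twice. If such a route has $j$ backward moves, then it has $i-1+j$
forward moves, and these require $i-1+j$ distinct pairs to fail. Tracing
the route back from $(i,s)$ shows that there are at most $3^{i-1+2j}$
possibilities. By Lemma~\ref{lem:block},
\[
\Pr\bigl((i,s)\in\Gamma\bigr)
\leq\sum_{j\geq0}3^{i-1+2j}\,100^{-(i-1+j)}
\leq2\Bigl(\frac3{100}\Bigr)^{i-1}.
\]
Since $\frac3{100}<e^{-3}$, the probability that $g(s)=N+1$ for some~$s$
is at most $2Se^{-3N}\leq4e^{-2N}$. This proves the first claim. The
second follows because
$\Pr(g(0)>1)\leq\sum_{i\geq2}2(\frac3{100})^{i-1}<\frac1{10}$.
\end{proof}

\begin{restated}{Theorem~\ref{thm:grid}}\THMgrid\end{restated}
\begin{proof}
Let $n_0=14\ell$. The set $\Lambda$ is a box in~$\Z^d$, so all of its
elements can be arranged in a chain.

For~(i), use this chain, with $N=|\Lambda|\geq n/(2\ell)^d\geq7^d$.
Every cube is initially occupied because $m\leq\ell^d$. By
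Lemma~\ref{lem:chain} and Observation~\ref{obs:transfer},
\[
\Pr(T\leq e^N)\leq4e^{-2N}+\exp(-e^N)\leq e^{-N}.
\]
This proves~(i) for any $c\leq(2\ell)^{-d}$.

For~(ii), let $x$ be an initial defector. Some cube $Q_z$ with
$z\in\Lambda$ is within distance $4d\ell$ of~$x$. So $G$ contains a tree,
rooted at~$x$, that includes $Q_z$ and has at most $\ell^d+4d\ell$
vertices. List the initial cooperators in this tree in order of depth.
Suppose that, before time~$1$, the edges joining them to their parents
ring once each, in this order, and that no other edge meeting the tree
rings. This has probability at least some $c_1>0$ depending only on~$d$,
and it implies that $Q_z\subseteq A_1$.

Following the chain through~$\Lambda$ from~$z$ towards its more distant
end gives a chain that starts at~$z$ and has length
$N\geq|\Lambda|/2$. By Lemma~\ref{lem:chain} and
Observation~\ref{obs:transfer}, the process started from any state
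containing~$Q_z$ lasts for more than $e^N$ steps with probability at
least $\frac9{10}-4e^{-2N}-\exp(-e^N)\geq\frac12$. Hence
$\Pr(T>e^N)\geq c_1/2$. The lower bounds in~(ii) follow with
$c=\frac12\min\{c_1,(2\ell)^{-d}\}$. The upper bound is
Observation~\ref{obs:upper}.
\end{proof}

\section{Regular graphs}\label{sec:regular}

In this section, $G$ is $\Delta$-regular with $\Delta\geq3$ and $U=V$.
We write $L=L_V$ and $P=P_V$, and we write $K_\Tree$ for the Green
function of~$\Tree_\Delta$. The Laplacian $L_\Tree$ of the tree is
bounded and is at least $(\Delta-2\sqrt{\Delta-1})I$ on square-summable
functions, and $K_\Tree$ is its inverse.

To obtain exponentially small probabilities, we will not follow a single
weighting. Instead, we optimise over all weightings of the current
state, which gives a potential function of the state alone.

\subsection{A rule for degree three}

For a weighting $\mu$ of~$A$, let
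\[
\sigma(A,\mu)=\sum_{x\in A:\,a(x)=2}\mu(x)^2 .
\]

\begin{lemma}\label{lem:local}
For every $\Delta\geq3$ there are constants $w>0$, $\kappa>0$ and
$0\leq\epsilon\leq1/(4\Delta+2)$ with the following property. On every
$\Delta$-regular graph, there is a rule with parameter~$w$, and there
are numbers $c_e=c_e(A,\mu)\geq0$, such that the following hold.
\begin{enumerate}
\item[(i)] For $e=xy$, both $J_e$ and $c_e$ are determined by the
  restrictions of the graph, $A$ and~$\mu$ to $x$, $y$ and their
  neighbours. The function $J_e$ vanishes on all other vertices, and
  $\norm{J_e}^2\leq3(\mu(x)^2+\mu(y)^2)$.
\item[(ii)] If the graph is $\Tree_\Delta$, then
  $\ip{J_e}{K_\Tree J_e}\leq c_e$.
\item[(iii)] $\sum_ec_e-\epsilon\,\Gen\sigma\leq(2w-\kappa)\norm{\mu}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Delta\geq4$, use the basic rule with $\epsilon=0$ and
$\kappa=\kappa_0$, and let $c_e$ be the right-hand side
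of~\eqref{eq:basiccost}. The claims follow from Lemma~\ref{lem:green},
\eqref{eq:edgesum} and~\eqref{eq:basiccost}.

Now let $\Delta=3$. We take $w=1$, and let a vertex that loses its
weight pass some of it to its remaining neighbours in~$A$. For adjacent
$x,y\in A$, define
\[
t_x=\frac{2}{a(x)+1},\qquad
\psi_{x,y}=\one_x-t_x\sum_{z\in A\setminus\{y\}:\,z\sim x}\one_z .
\]
For $e=xy$, let
\begin{align*}
J_e&=\mu(x)\bigl(\one_y-\tfrac12\one_x\bigr),&
c_e&=\tfrac12\mu(x)^2&&\text{if $x\in A$ and $y\notin A$,}\\
J_e&=-\mu(x)\psi_{x,y}-\mu(y)\psi_{y,x},&
c_e&=t_x\mu(x)^2+t_y\mu(y)^2&&\text{if $x,y\in A$,}
\end{align*}
and let both be zero if $e$ does not meet~$A$. Conditions (R1) and (R2)
hold by inspection. So does~(i), since $\norm{\psi_{x,y}}^2\leq\frac32$.

For~(ii), we use $K_\Tree(u,v)=\frac23\,2^{-\mathrm{dist}(u,v)}$. In the
first case of the rule,
\[
\ip{J_e}{K_\Tree J_e}
=\bigl(\tfrac23-\tfrac13+\tfrac16\bigr)\mu(x)^2=c_e .
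\]
In the second case, write $a=a(x)$. Then
\[
\ip{\psi_{x,y}}{K_\Tree\psi_{x,y}}
=\tfrac23\Bigl(1-(a-1)t_x+(a-1)t_x^2+\tfrac14(a-1)(a-2)t_x^2\Bigr).
\]
For $a=1,2,3$ this is $\frac23$, $\frac{14}{27}$ and $\frac5{12}$,
respectively, which is $t_x-\frac13t_x^2$ in each case. Every path from
the support of $\psi_{x,y}$ to that of $\psi_{y,x}$ uses~$e$, and
$1-\frac12(a-1)t_x=t_x$. Hence
$\ip{\psi_{x,y}}{K_\Tree\psi_{y,x}}=\frac13t_xt_y$, and
\[
\ip{J_e}{K_\Tree J_e}
=c_e-\tfrac13\bigl(t_x\mu(x)-t_y\mu(y)\bigr)^2\leq c_e .
\]

For~(iii), the coefficient of $\mu(x)^2$ in $\sum_ec_e$ is
$\frac{3-a}2+\frac{2a}{a+1}$, where again $a=a(x)$. For $a=0,1,2,3$ this
is $\frac32$, $2$, $\frac{11}6$ and $\frac32$, respectively. So, writing
$\rho=\sum_{x:\,a(x)\neq1}\mu(x)^2$, we have
\begin{equation}\label{eq:tie}
\sum_ec_e\leq2\norm{\mu}^2-\tfrac16\rho .
\end{equation}
This leaves nothing to spare at vertices with $a(x)=1$, and it is for
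these vertices that we need~$\sigma$.

At most nine edges meet a given vertex or one of its neighbours. So
(i) and~\eqref{eq:edgesum} give
$\norm{\sum_eJ_e}^2\leq9\sum_e\norm{J_e}^2\leq81\norm{\mu}^2$. Also,
$\norm{L\mu}\leq6\norm{\mu}$, so $\norm{b}\leq15\norm{\mu}$. The
gradient term of $\Gen\sigma$ in~\eqref{eq:gen} is therefore at least
$-30\sqrt\sigma\,\norm{\mu}$.

To bound the jump terms, consider the contribution of a single
vertex~$x$ to~$\sigma$. It is non-negative, and games on at most nine
edges can change it. So the decreases total at most $9\sigma$. If
$x\in A$ and $a(x)=1$, the contribution is zero, and a game between $x$
and either of its two cooperating neighbours raises it to
$\frac14\mu(x)^2$. Thus
\[
\Gen\sigma\geq\tfrac12\bigl(\norm{\mu}^2-\rho\bigr)-9\sigma
   -30\sqrt\sigma\,\norm{\mu}
\geq\tfrac14\norm{\mu}^2-910\rho,
\]
where we used $\sigma\leq\rho$ and
$30\sqrt\rho\,\norm{\mu}\leq\frac14\norm{\mu}^2+900\rho$. Together
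with~\eqref{eq:tie}, this proves~(iii) with $\epsilon=\frac1{6000}$ and
$\kappa=\epsilon/4$.
\end{proof}

\subsection{The potential function}

Fix $\Delta\geq3$ and $h>0$, and take the rule and the constants from
Lemma~\ref{lem:local}. All further constants depend only on $\Delta$
and~$h$. Let
\[
\lambda=\frac{h^2}{2\Delta},\qquad
C_0=1+\frac1\lambda,\qquad
\gamma=\min\Bigl\{1,\frac{\kappa}{8wC_0}\Bigr\},\qquad
\eta=\min\Bigl\{1,\frac{\kappa}{24\Delta}\Bigr\}.
\]
Choose a positive integer $R$ with
$\gamma^{-1}(\Delta/(\Delta+\gamma))^{R+1}\leq\eta$, and let $g_0=2R+4$.

Let $G$ and~$k$ satisfy the hypotheses of Theorem~\ref{thm:regular},
where $\delta$ and~$k_0$ are still to be chosen, and let
$m=\lfloor k/\Delta^{R+1}\rfloor$. Since $G$ is finite, $L$ is not
invertible. In place of the Green function, we use
\begin{equation}\label{eq:series}
H=(L+\gamma I)^{-1}=\sum_{j\geq0}\frac{\Delta^j}{(\Delta+\gamma)^{j+1}}P^j .
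\end{equation}
We have $(2\Delta+1)^{-1}I\leq H\leq\gamma^{-1}I$. By the choice of~$R$,
the sum of the terms with $j>R$ has operator norm at most~$\eta$. The
same is true of the corresponding series on~$\Tree_\Delta$.

\begin{lemma}\label{lem:small}
If $|A|\leq m$, then $\ip{\mu}{H\mu}\leq C_0\norm{\mu}^2$ for every
weighting $\mu$ of~$A$.
\end{lemma}
\begin{proof}
Let $W$ be the set of vertices within distance~$R$ of~$A$, so
$|W|\leq\Delta^{R+1}|A|\leq k$. We use the usual Cheeger argument. If
$f$ vanishes outside~$W$, then applying the expansion hypothesis to the
level sets of~$f^2$, followed by the Cauchy--Schwarz inequality, gives
\[
h\norm{f}^2\leq\sum_{xy\in E}|f(x)^2-f(y)^2|
\leq\ip{f}{Lf}^{1/2}\bigl(2\Delta\norm{f}^2\bigr)^{1/2}.
\]
So $L_W\geq\lambda I$. Since $P_W$ is symmetric with non-negative
entries, its operator norm is its largest eigenvalue, which is at most
$1-\lambda/\Delta$. For $j\leq R$, we have
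$\ip{\mu}{P^j\mu}=\ip{\mu}{P_W^j\mu}$. By~\eqref{eq:series},
\[
\ip{\mu}{H\mu}
\leq\Bigl(\frac1\Delta\sum_{j\geq0}\bigl(1-\tfrac\lambda\Delta\bigr)^j
          +\eta\Bigr)\norm{\mu}^2
\leq C_0\norm{\mu}^2.\qedhere
\]
\end{proof}

Define
\[
\Psi(A,\mu)=2\ip{\one}{\mu}-\ip{\mu}{H\mu}+\epsilon\,\sigma(A,\mu),
\qquad F(A)=\max_\mu\Psi(A,\mu),
\]
where the maximum is over all weightings of~$A$, with no restriction on
signs. Since $\epsilon\leq1/(4\Delta+2)$, the function $\Psi(A,\cdot)$
is a strictly concave quadratic. It therefore has a unique
maximiser~$\mu_A$. When $\epsilon=0$, this is the classical variational
formula for the capacity of~$A$ with respect to the kernel~$H$.

\begin{lemma}\label{lem:potential}
Let $C_1=4\Delta+2$. There is a constant $C_2>0$ such that the following
hold.
\begin{enumerate}
\item[(i)] $\norm{\mu_A}_\infty\leq C_1$ and $F(A)\leq C_1|A|$ for
  every state~$A$.
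\item[(ii)] If $|A|\leq m$, then $F(A)\geq|A|/C_0$ and
  $\norm{\mu_A}^2\geq|A|/C_0^2$.
\item[(iii)] $|F(A^e)-F(A)|\leq C_2$ for every state $A$ and edge~$e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are trivial for $A=\emptyset$. Otherwise, write
$\mu=\mu_A$ and $u=H\mu$. Since $\mu$ is the maximiser, every $x\in A$
satisfies
\begin{equation}\label{eq:optimal}
u(x)=\begin{cases}
1+\epsilon\mu(x)&\text{if $a(x)=2$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Multiplying by $\mu(x)$ and summing shows that $F(A)=\ip{\one}{\mu}$.

For $y\notin A$, the equation $(L+\gamma I)u=\mu$ reads
$(\Delta+\gamma)u(y)=\sum_{z\sim y}u(z)$. So $|u|$ attains its maximum
on~$A$, and \eqref{eq:optimal} gives
$\norm{u}_\infty\leq1+\epsilon\norm{\mu}_\infty$. Also,
$\norm{\mu}_\infty\leq(2\Delta+1)\norm{u}_\infty$. Hence
$\norm{u}_\infty\leq2$ and $\norm{\mu}_\infty\leq C_1$, which
proves~(i).

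For~(ii), Lemma~\ref{lem:small} gives
$F(A)\geq\Psi(A,\one_A/C_0)\geq|A|/C_0$. The second bound follows from
$F(A)=\ip{\one}{\mu}\leq|A|^{1/2}\norm{\mu}$.

For~(iii), let $A$ and~$A'$ be any states that differ in at most two
vertices. Let $\mu=\mu_A$ and $u=H\mu$ as before, and let
$\nu=\mu\one_{A\setminus A'}$. Then $\mu-\nu$ is a weighting of~$A'$, so
\[
F(A')-F(A)\geq-2\ip{\one}{\nu}+2\ip{u}{\nu}-\ip{\nu}{H\nu}
 +\epsilon\bigl(\sigma(A',\mu-\nu)-\sigma(A,\mu)\bigr).
\]
The function $\nu$ has at most two non-zero values, each at most $C_1$
in absolute value. At most $2(\Delta+1)$ vertices contribute differently
to the two values of~$\sigma$. So the right-hand side is at least
$-C_2$, where $C_2=12C_1+2C_1^2/\gamma+2(\Delta+1)C_1^2$. Exchanging $A$
and~$A'$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:drift}
There is a constant $C_3$, independent of~$\delta$, such that every
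state with $|A|\leq m$ satisfies
\[
\sum_e\bigl(F(A^e)-F(A)\bigr)\geq\frac{\kappa|A|}{2C_0^2}-C_3\delta k .
\]
\end{lemma}
\begin{proof}
Let $\mu=\mu_A$. By (R1), $F(A^e)\geq\Psi(A^e,\mu+J_e)$. The function
$b$ vanishes outside~$A$, and $\mu$ maximises $\Psi(A,\cdot)$ among such
functions, so the gradient term of $\Gen\Psi(A,\mu)$ is zero. Using the
coupling lemma, with $L\one=0$ and $LH=I-\gamma H$, we obtain
\begin{equation}\label{eq:Fdrift}
\begin{split}
\sum_e\bigl(F(A^e)-F(A)\bigr)&\geq\Gen\Psi(A,\mu)\\
&=2w\norm{\mu}^2-2w\gamma\ip{\mu}{H\mu}-\sum_e\ip{J_e}{HJ_e}
  +\epsilon\,\Gen\sigma .
\end{split}
\end{equation}
By Lemma~\ref{lem:small} and the choice of~$\gamma$, we have
$2w\gamma\ip{\mu}{H\mu}\leq\frac\kappa4\norm{\mu}^2$.

Call an edge \emph{good} if the vertices within distance $R+1$ of it
induce a tree. An edge that is not good is within distance $R+1$ of a
cycle of length at most $2R+4=g_0$. So at most $\Delta^{R+3}\delta k$
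edges are not good. For each of them,
$\ip{J_e}{HJ_e}\leq\norm{J_e}^2/\gamma\leq6C_1^2/\gamma$, by Lemmas
\ref{lem:local}(i) and~\ref{lem:potential}(i).

If $e$ is good, identify its neighbourhood of radius $R+1$ with that of
an edge of~$\Tree_\Delta$. For $j\leq R$, the value of
$\ip{J_e}{P^jJ_e}$ is the same in the two graphs. Bounding the tail
of~\eqref{eq:series} in each graph gives
\[
\ip{J_e}{HJ_e}
\leq\ip{J_e}{(L_\Tree+\gamma I)^{-1}J_e}+2\eta\norm{J_e}^2
\leq c_e+2\eta\norm{J_e}^2 .
\]
Here we used $(L_\Tree+\gamma I)^{-1}\leq K_\Tree$ and
Lemma~\ref{lem:local}(ii). Since
$\sum_e\norm{J_e}^2\leq3\Delta\norm{\mu}^2$ and
$6\Delta\eta\leq\frac\kappa4$, it follows that
\[
\sum_e\ip{J_e}{HJ_e}\leq\sum_ec_e+\tfrac\kappa4\norm{\mu}^2+C_3\delta k,
\qquad\text{where }C_3=6C_1^2\Delta^{R+3}/\gamma .
\]
By Lemma~\ref{lem:local}(iii), the right-hand side of~\eqref{eq:Fdrift}
is thus at least $\frac\kappa2\norm{\mu}^2-C_3\delta k$. Now apply
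Lemma~\ref{lem:potential}(ii).
\end{proof}

\subsection{Bounding the absorption time}

\begin{restated}{Theorem~\ref{thm:regular}}\THMregular\end{restated}
\begin{proof}
Let $k_0=2\Delta^{R+1}$, so that $m\geq2$ and $m\geq k/k_0$. Let
\[
\alpha=\frac1{4C_0C_1},\qquad
\delta=\frac{\kappa\alpha}{4C_0^2C_3k_0},\qquad
\theta=\min\Bigl\{\frac1{C_2},\frac{\kappa}{4C_0^2C_2^2\Delta}\Bigr\}.
\]
Suppose that $\alpha m\leq|A|\leq m$. Then
$C_3\delta k\leq\kappa|A|/(4C_0^2)$, so the sum in Lemma~\ref{lem:drift}
is at least $\kappa|A|/(4C_0^2)$. At most $\Delta|A|$ of its terms are
non-zero, and each is at most $C_2$ in absolute value. Since
$e^{-x}\leq1-x+x^2$ for $|x|\leq1$,
\[
\sum_e\Bigl(e^{-\theta(F(A^e)-F(A))}-1\Bigr)
\leq-\frac{\theta\kappa|A|}{4C_0^2}+\theta^2C_2^2\Delta|A|\leq0 .
\]
So $e^{-\theta F}$ is a supermartingale for the discrete-time process,
stopped when the number of defectors leaves $[\alpha m,m]$.

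By Lemma~\ref{lem:potential}, a state with $m-1$ or $m$ defectors has
$F\geq m/(2C_0)$, while a state with fewer than $\alpha m$ defectors has
$F\leq m/(4C_0)$. Start from a state of the first kind. By optional
stopping, the probability that the number of defectors falls below
$\alpha m$ before it exceeds~$m$ is at most $\exp(-\theta m/(4C_0))$.

Now start with at least $k\geq m$ defectors, and suppose that $T\leq t$.
Consider the last time at which there are at least $m-1$ defectors. A
game removes at most two defectors, so at this time there are $m-1$
or~$m$ of them. Their number then falls below $\alpha m$ without
exceeding~$m$. A union bound over the at most $t$ possible times,
together with the Markov property, gives
\[
\Pr(T\leq t)\leq t\exp\Bigl(-\frac{\theta k}{4C_0k_0}\Bigr).
\]
Take $c=\theta/(8C_0k_0)$ and $t=e^{ck}$.
\end{proof}

\subsection{Random graphs and graphs of large girth}

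\begin{proof}[Proof of Corollary~\ref{cor:random}]
Bollob\'as~\cite{Bollobas88} showed that, for each $\Delta\geq3$, there
is an $h>0$ such that, with probability tending to~$1$, a random
$\Delta$-regular graph has $|\partial S|\geq h|S|$ for all $S$ with
$|S|\leq n/2$. For each fixed length, the number of cycles of that
length converges in distribution to a Poisson random
variable~\cite{Bollobas80}. So, with probability tending to~$1$, at most
$\sqrt n$ vertices lie on cycles of length at most~$g_0$. The lower
bound follows from Theorem~\ref{thm:regular} with
$k=\min\{\beta,\frac12\}\,n$. The upper bound is
Observation~\ref{obs:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
The Moore bound of Alon, Hoory and Linial~\cite{AHL} implies that a
graph with average degree $\bar d\geq2$ and girth at least~$g$ has at
least $(\bar d-1)^{g/2-1}$ vertices. If $|\partial S|<|S|/2$, then the
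subgraph induced by~$S$ has average degree greater than
$\Delta-\frac12\geq\frac52$, so $|S|>(3/2)^{g/2-1}$. For large~$g$, the
hypotheses of Theorem~\ref{thm:regular} therefore hold with $h=\frac12$
and $k=(3/2)^{g/2-1}$. Taking $S=V$ shows that the initial state has
more than $k$ defectors. Hence $\Ex[T]\geq\frac12e^{c'k}$ for some
$c'>0$ depending only on~$\Delta$. This exceeds $\exp(e^{g/5})$ for
large~$g$, since $\frac12\ln\frac32>\frac15$.
\end{proof}

\end{document}
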